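\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathcal{E}}

\title{The graph of maximum relaxation time, for every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 2$, we prove that exactly one simple, connected graph on $n$ vertices minimizes the spectral gap of the normalized Laplacian: the double kite whose cliques have $\lceil n/3\rceil$ vertices. This solves a problem of Aksoy, Chung, Tait, and Tobin, who found the minimum asymptotically, and it determines the maximum relaxation time of a random walk exactly. The main tool is an inequality of Faber--Krahn type for rooted graphs. We also give asymptotically sharp bounds for the higher eigenvalues and for Kemeny's constant.
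\end{abstract}

\section{Introduction}

The speed at which a random walk on a graph approaches equilibrium is governed by the spectrum of the graph. The basic spectral measure of this speed is the {\it relaxation time}, the reciprocal of the spectral gap (see \cite{AF,Chung}). In this paper, we identify the graph of each order on which the relaxation time is largest.

All graphs are finite and simple. Let $G$ be a connected graph on $n\geq2$ vertices, with adjacency matrix $A$, degrees $d(x)$, and diagonal degree matrix $T$. Its normalized Laplacian $\mathcal{L}=I-T^{-1/2}AT^{-1/2}$ has eigenvalues
\[
0=\lambda_0<\lambda_1\leq\dots\leq\lambda_{n-1},
\]
and its relaxation time is $1/\lambda_1$. For a real function $f$ on the vertices, put
\[
\E(f)=\sum_{x\sim y}(f(x)-f(y))^2,\qquad \|f\|^2=\sum_x f(x)^2d(x),
\]
where each edge is counted once in the first sum. Then $\lambda_1$ is the minimum of $\E(f)/\|f\|^2$ over nonzero $f$ with $\sum_xf(x)d(x)=0$. When $T^{1/2}f$ is an eigenvector of $\mathcal L$, the function $f$ is called a {\it harmonic eigenfunction}.

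Write $\alpha(n)$ for the least value of $\lambda_1$ among connected graphs on $n$ vertices, so that $\beta(n)=1/\alpha(n)$ is the maximum relaxation time. Landau and Odlyzko \cite{LO} showed that $\beta(n)$ has order $n^3$. Aldous and Fill \cite[Problem 6.13]{AF} conjectured the leading constant, and their conjecture was proved in \cite{ACTT}.

\begin{theorem}[Aksoy, Chung, Tait, Tobin \cite{ACTT}]\label{thm:ACTT}
As $n\to\infty$, we have $\alpha(n)\sim 54/n^3$.
\end{theorem}

The examples giving this value belong to the following family.

\begin{definition}
The {\it double kite} $DK(r,s)$ is obtained from two disjoint copies of $K_r$ by joining a vertex of one to a vertex of the other with a path that has $s$ internal vertices.
\end{definition}

The first open problem in \cite{ACTT} is to characterize the graphs attaining $\alpha(n)$, and it is suggested there that they are double kites once $n$ is large. Our main result solves this problem for all $n$.

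\begin{theorem}\label{thm:main}
Let $n\geq2$ and $r=\lceil n/3\rceil$. Every connected graph $G$ on $n$ vertices satisfies
\[
\lambda_1(G)\geq\lambda_1\big(DK(r,n-2r)\big),
\]
with equality if and only if $G$ is isomorphic to $DK(r,n-2r)$.
\end{theorem}

As a consequence, we obtain the maximum relaxation time itself.

\begin{corollary}\label{cor:value}
Let $n\geq4$, $p=\lceil n/3\rceil-1$, and $L=n-1-2p$. Then $\alpha(n)=1-\cos\theta$, where $\theta$ is the least positive solution of
\begin{equation}\label{eq:exact}
p\,(1+p\cos\theta)\tan\frac{\theta}{2}\,\tan\frac{L\theta}{2}=1-p\,(1-\cos\theta).
\end{equation}
In particular,
\[
\beta(n)=\frac{n^3+n^2+c_nn}{54}+O(1),
\]
where $c_n=\frac{76}5,\frac{66}5,\frac{86}5$ for $n\equiv0,1,2\pmod 3$, respectively.
\end{corollary}

We prove Theorem \ref{thm:main} by cutting an extremal graph where its eigenfunction changes sign and optimizing each side separately. This leads to the following notions.

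\begin{definition}
A {\it rooted graph} is a connected graph $H$ with a distinguished vertex $o$. A {\it kite} is a clique on at least two vertices with a pendant path, possibly of length zero, rooted at the far end of the path. For fixed $0<\lambda<1$, let
\[
M(H)=\sup\{\lambda\|f\|^2-\E(f): f(o)=1\}\in[0,\infty].
\]
We call $H$ {\it optimal} if $M(H')\leq M(H)<\infty$ for every rooted graph $H'$ of the same order.
\end{definition}

\begin{theorem}\label{thm:kite}
For every $0<\lambda<1$, every optimal rooted graph with at least two vertices is a kite.
\end{theorem}

We can also determine where a walk killed at the root decays most slowly. The {\it Dirichlet eigenvalue} $\nu(H)$ of a rooted graph is the minimum of $\E(f)/\|f\|^2$ over nonzero $f$ with $f(o)=0$.

\begin{corollary}\label{cor:FK}
Every rooted graph $H$ on $m\geq3$ vertices satisfies $\nu(H)\geq\alpha(2m-1)$. Equality holds if and only if $H$ is the kite whose clique has $\lfloor(2m+1)/3\rfloor$ vertices.
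\end{corollary}

\begin{remark}
Brightwell and Winkler \cite{BW} proved that the same kite (or lollipop) maximizes the expected hitting time. Theorem \ref{thm:kite} and Corollary \ref{cor:FK} are spectral counterparts of their result.
\end{remark}

Finally, we extend Theorem \ref{thm:ACTT} to the rest of the spectrum. The sum $\sum_{i\geq1}1/\lambda_i$ is {\it Kemeny's constant}, the expected time to hit a target drawn from the stationary distribution. It turns out that the whole sum obeys the same asymptotic bound as its first term.

\begin{theorem}\label{thm:higher}
For a connected graph on $n$ vertices and $1\leq k\leq n-1$, we have
\[
\frac1{\lambda_k}\leq\frac{4n^3}{27(k+1)^3}+6n^{5/2}
\qquad\text{and}\qquad
\sum_{i=1}^{n-1}\frac1{\lambda_i}\leq\frac{n^3}{54}+6n^{5/2}.
\]
For fixed $k$ and $n\to\infty$, both leading constants are best possible.
\end{theorem}

\begin{remark}
Lyons and Oveis Gharan \cite{LOG} proved that $\lambda_k=\Omega(k^3/n^3)$ uniformly in $k$. Theorem \ref{thm:higher} supplies the optimal constant for each fixed $k$. Kemeny's constant of two cliques joined by a path was computed in \cite{Breen}, and its maximum within that family was studied in \cite{Breen,FKK}.
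\end{remark}

The two other problems listed in \cite{ACTT} have seen recent progress. For the Aldous--Fill conjecture on regular graphs, see Zhu \cite{Zhu} and Abdi and Ghorbani \cite{AG}. Closer to our work, Liu, Tait, and Wang \cite{LTW} proved that double kites minimize the {\it adjacency} spectral gap when $n$ is sufficiently large; there the cliques have about $n/(2\log n)$ vertices. They too split the extremal graph by the sign of an eigenvector. Our Lemma \ref{lem:split} is analogous to that step, and refines the observation in \cite{ACTT} that edges across the sign change are bridges. Bounding a second eigenvalue by applying a Faber--Krahn inequality to two nodal domains is a classical idea of Krahn and Szeg\H{o}. Faber--Krahn inequalities for graphs go back to Friedman \cite{Friedman}, and Katsuda and Urakawa \cite{KU} proved one for the normalized Laplacian with the number of edges fixed.

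We prove Theorem \ref{thm:kite} in Section \ref{sec:kite}, and deduce Theorem \ref{thm:main} and both corollaries in Section \ref{sec:main}. Section \ref{sec:higher}, which is independent of these, contains the proof of Theorem \ref{thm:higher}. Section \ref{sec:conc} lists some questions.

\section{Proof of Theorem \ref{thm:kite}}\label{sec:kite}

Fix $0<\lambda<1$ and put $\mu=1-\lambda$. For a graph $H$, write $|H|$ for its order and $Q_H(f)=\lambda\|f\|^2-\E(f)$, with degrees taken in $H$. Thus
\begin{equation}\label{eq:Q}
\begin{split}
Q_H(f)&=\sum_{x\sim y}\big(2f(x)f(y)-\mu f(x)^2-\mu f(y)^2\big)\\
&=\sum_xf(x)\sum_{y:\,y\sim x}\big(f(y)-\mu f(x)\big).
\end{split}
\end{equation}
In particular, $Q_H(|f|)\geq Q_H(f)$. The {\it eigenvalue equation} at a vertex $x$ is
\begin{equation}\label{eq:eig}
\sum_{y:\,y\sim x}\big(f(y)-\mu f(x)\big)=0.
\end{equation}
A nonzero $f$ is a harmonic eigenfunction for $\lambda$ exactly when \eqref{eq:eig} holds at every vertex. We first describe a function attaining $M(H)$.

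\begin{lemma}\label{lem:max}
Suppose that $M=M(H)$ is finite. Then there is a function $f$ with $f(o)=1$ and $Q_H(f)=M$ such that:
\begin{enumerate}
\item[(i)] every $x\neq o$ satisfies \eqref{eq:eig} and $f(x)\geq1/\mu$;
\item[(ii)] $M=\sum_{y:\,y\sim o}(f(y)-\mu)=\lambda\sum_xf(x)d(x)$;
\item[(iii)] if $x\neq o$ is joined to $o$ by $c\geq1$ edge-disjoint paths of length at most $\ell$, then $f(x)-1\leq M\ell/c$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadratic polynomial that is bounded above attains its supremum, so a maximizer $f$ exists. Replacing $f$ by $|f|$, we may assume $f\geq0$. Differentiating gives \eqref{eq:eig} at each $x\neq o$. So the average of $f$ over the neighbors of $x$ is $\mu f(x)\leq f(x)$. If $f$ attains its minimum at such an $x$, it therefore does so at every neighbor of $x$. By connectivity the minimum is $f(o)=1$. Hence the average $\mu f(x)$ is at least $1$, proving (i).

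In the last expression in \eqref{eq:Q}, only the term $x=o$ is nonzero, which gives the first equality in (ii). Summing the left side of \eqref{eq:eig} over all vertices gives the second.

For (iii), let $\delta=f(x)-1>0$ and $g=\min(f-1,\delta)$. Then $g(o)=0$, $g(x)=\delta$, and $0\leq g\leq\delta$. Applying Cauchy--Schwarz along each path, and then (i) and (ii), we get
\[
\frac{c\delta^2}{\ell}\leq\E(g)\leq\sum_{y\sim z}(g(y)-g(z))(f(y)-f(z))=\lambda\sum_yg(y)f(y)d(y)\leq\delta M.\qedhere
\]
\end{proof}

Next we compute $M$ in two cases. Let $H^+$ be obtained from $H$ by adding a new root, adjacent only to the old one. For integers $p\geq1$ with $p\lambda<1$, define
\begin{equation}\label{eq:kappa}
\kappa_p=\frac{p\lambda(1+p\mu)}{1-p\lambda}=p\lambda+\frac{p^2\lambda}{1-p\lambda}.
\end{equation}

\begin{lemma}\label{lem:examples}
\leavevmode
\begin{enumerate}
\item[(i)] If $M(K_{p+1})$ is finite, then $p\lambda<1$ and $M(K_{p+1})=\kappa_p$.
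\item[(ii)] $M(H^+)$ is finite if and only if $M(H)<\mu$, and in that case
\[
M(H^+)=\frac1{\mu-M(H)}-\mu.
\]
Consequently, if $H^+$ is optimal, then so is $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $f$ satisfies \eqref{eq:eig} at every vertex $x\neq o$ of $K_{p+1}$. Then $(1+p\mu)f(x)=\sum_yf(y)$, so $f$ is constant away from $o$, and
\begin{equation}\label{eq:clique}
(1-p\lambda)f(x)=f(o)\qquad(x\neq o).
\end{equation}
Now (i) follows from parts (i) and (ii) of Lemma \ref{lem:max}. For (ii), let $t$ denote the value at the old root, which by continuity we may take to be nonzero. Then
\[
M(H^+)=\sup_{t\neq0}\big(2t-\mu-(\mu-M(H))t^2\big).
\]
This gives the stated formula, which is strictly increasing in $M(H)$.
\end{proof}

The next lemma is the heart of the argument. We play two competitors against each other. Comparing $H$ with the complete graph shows that $f$ must be large at some non-neighbor of the root. Comparing $H$ with a graph whose root is a leaf shows that $M$ is too small for this to happen.

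\begin{lemma}\label{lem:complete}
If $H$ is optimal and its root has degree at least $2$, then $H$ is complete.
\end{lemma}

\begin{proof}
Let $|H|=p+1$, $d=d(o)\geq2$, and $M=M(H)$, and take $f$ from Lemma \ref{lem:max}. Suppose that $H$ is not complete.

\medskip\noindent{\it Step 1: comparison with $K_{p+1}$.}
By optimality and Lemma \ref{lem:examples}(i), we have $p\lambda<1$ and $M\geq\kappa_p$. Let $U$ consist of the $p-d$ vertices other than $o$ that are not adjacent to $o$. By Lemma \ref{lem:max}(ii), the values of $f$ at the neighbors of $o$ sum to $M+d\mu$. These neighbors have degree at most $p$, so
\begin{equation}\label{eq:mass}
\frac M\lambda=\sum_xf(x)d(x)\leq d+p(M+d\mu)+\sum_{x\in U}f(x)d(x).
\end{equation}
Since $M\geq\kappa_p$ means $M(1-p\lambda)/\lambda\geq p(1+p\mu)$, it follows that
\[
\sum_{x\in U}f(x)d(x)\geq(p-d)(1+p\mu).
\]
If $U$ were empty, equality would hold here and in \eqref{eq:mass}. Every vertex would then have degree $p$, and $H$ would be complete. So $d\leq p-1$, whence $p\geq3$, and there is a vertex $w\in U$ with
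\begin{equation}\label{eq:large}
f(w)d(w)\geq1+p\mu.
\end{equation}

\medskip\noindent{\it Step 2: $H-o$ is connected.}
Otherwise $H$ is the union of two rooted graphs $H_1,H_2$, each containing an edge, which share only $o$. Then $M=M(H_1)+M(H_2)$. Both terms are positive, as the constant function shows, and so both are finite. Let $f_1$ be the function given by Lemma \ref{lem:max} for $H_1$. Detach $H_2$, and identify its root with a vertex $x\neq o$ of $H_1$. The resulting rooted graph $H'$ has the same order as $H$, and
\[
M(H')\geq M(H_1)+f_1(x)^2M(H_2)>M,
\]
a contradiction.

\medskip\noindent{\it Step 3: comparison with $(H-o)^+$.}
The average of $f$ over the neighbors of $o$ is $t=\mu+M/d$, and $t\geq1/\mu$. Root $H-o$ at a neighbor $z$ of $o$ with $f(z)\leq t$. Subtracting the contribution of the edges at $o$ from $M=\sum_{y:\,y\sim o}(f(y)-\mu)$, and using convexity, we find
\[
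Q_{H-o}(f)=\sum_{y:\,y\sim o}f(y)(\mu f(y)-1)\geq dt(\mu t-1)\geq0.
\]
Dividing by $f(z)^2$ gives $M(H-o)\geq d(\mu-1/t)$. On the other hand, $M((H-o)^+)\leq M$, so Lemma \ref{lem:examples}(ii) gives $M(H-o)\leq\mu-1/(\mu+M)$. With $\sigma=1-\mu^2$, these two bounds yield
\[
\frac{\mu M-d\sigma}{\mu+M/d}\leq\frac{\mu M-\sigma}{\mu+M}.
\]
Clearing denominators and cancelling the positive factor $(d-1)/d$, we obtain
\begin{equation}\label{eq:quad}
\mu M^2\leq\sigma\big(d\mu+(d+1)M\big)\leq\sigma(d+pM).
\end{equation}
Moreover, by \eqref{eq:kappa},
\begin{equation}\label{eq:Mlow}
M\geq\kappa_p\geq\lambda\Big(p+\frac{p^2}\mu\Big)\geq\frac{p(p+1)}2\,\lambda\Big(1+\frac1\mu\Big)=\frac{p(p+1)}2\cdot\frac\sigma\mu.
\end{equation}
Together, \eqref{eq:quad} and \eqref{eq:Mlow} give $p(p+1)M\leq2(d+pM)$, that is,
\begin{equation}\label{eq:small}
M\leq\frac{2d}{p(p-1)}\leq\frac2p.
\end{equation}
As \eqref{eq:Mlow} implies $M\geq p(p+1)\lambda$, we also have $p\lambda\leq\frac2{p(p+1)}\leq\frac16$.

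\medskip\noindent{\it Step 4: the contradiction.}
Let $j=p-1-d(w)$ be the number of vertices, other than $o$ and $w$, that are not adjacent to $w$. By \eqref{eq:large},
\begin{equation}\label{eq:target}
d(w)(f(w)-1)\geq j+2-p\lambda\geq j+\tfrac{11}6.
\end{equation}
Let $c$ be the number of common neighbors of $o$ and $w$. If $c\geq1$, then $d\leq c+j\leq c(j+1)$. Lemma \ref{lem:max}(iii) and \eqref{eq:small} now give
\[
d(w)(f(w)-1)\leq(p-1)\frac{2M}c\leq\frac{4(j+1)}p\leq j+\tfrac53.
\]
The last inequality is clear for $p\geq4$, and it holds for $p=3$ because then $j\leq1$.

If $c=0$, then $d+d(w)\leq p-1$, so $d\cdot d(w)\leq(p-1)^2/4$. Only one internal vertex of a shortest path from $o$ to $w$ is adjacent to $w$, so this path has length at most $j+2$. Hence
\[
d(w)(f(w)-1)\leq d(w)M(j+2)\leq\frac{2d\cdot d(w)}{p(p-1)}(j+2)\leq\frac{j+2}2.
\]
Both cases contradict \eqref{eq:target}.
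\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kite}]
We use induction on $|H|$, the case $H=K_2$ being trivial. If the root has degree at least $2$, then $H$ is complete by Lemma \ref{lem:complete}. Otherwise $H=H_0^+$, where $H_0$ is optimal by Lemma \ref{lem:examples}(ii). Then $H_0$ is a kite, and so is $H$.
\end{proof}

To decide how large the clique of an optimal kite is, we use the quantity
\[
h_p=p\lambda\big(2+(2p-1)\mu+p(p-1)\mu^2\big),
\]
which increases with $p$.

\begin{lemma}\label{lem:h}
Let $p\geq2$ and $p\lambda<1$, and put $q=p-1$.
\begin{enumerate}
\item[(i)] The numbers $(\mu+\kappa_p)(\mu-\kappa_{p-1})-1$ and $2-h_p$ have the same sign.
\item[(ii)] If $h_p\leq2$, then $q\kappa_p+q^2\lambda<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $X=pq\lambda\mu$, we have
\[
\mu+\kappa_p=\frac{1+q\lambda+X}{1-p\lambda},\qquad\mu-\kappa_{p-1}=\frac{1-p\lambda-X}{1-q\lambda}.
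\]
Multiplying these gives
\[
(\mu+\kappa_p)(\mu-\kappa_{p-1})-1=\frac{q\lambda(2-h_p)}{(1-p\lambda)(1-q\lambda)},
\]
which proves (i). For (ii), expanding both sides verifies that
\[
(1-p\lambda)(2-q\kappa_p-q^2\lambda)=2-h_p+\lambda(1-p\lambda)(2p-1-pq\lambda).
\]
The last term is positive because $pq\lambda<q$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The case $n=2$ is trivial. For $n=3$, the path $DK(1,1)$ has $\lambda_1=1$ and the triangle has $\lambda_1=3/2$. So let $n\geq4$. We begin with an upper bound on $\alpha(n)$.

\begin{claim}\label{cl:upper}
If $b\geq1$ is an integer and $n\geq3b+1$, then
\[
\alpha(n)\leq\frac2{b(b^2+b+1)}.
\]
\end{claim}

\begin{proof}
The path in $DK(b+1,n-2b-2)$ has $L=n-2b-1\geq b$ edges. As in \cite{ACTT}, let $f$ be $1$ on one clique, $-1$ on the other, and linear along the path. Then $\sum_xf(x)d(x)=0$, $\E(f)=4/L$, and $\|f\|^2=2b(b+1)+\frac{2L}3+\frac4{3L}$. Since $L^2+2\geq b^2+2\geq3b$, we get
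\[
\beta(n)\geq\frac{Lb(b+1)}2+\frac{L^2+2}6\geq\frac{b^2(b+1)+b}2.\qedhere
\]
\end{proof}

For the rest of this section, $G$ is a graph attaining $\alpha(n)$, and $f$ is a harmonic eigenfunction for $\lambda_1(G)$. We use the notation of Section \ref{sec:kite} with $\lambda=\alpha(n)$, which is at most $2/3$ by Claim \ref{cl:upper}.

\begin{lemma}\label{lem:split}
The graph $G$ consists of two disjoint optimal rooted graphs $G_1,G_2$ and a path of length $1$ or $2$ between their roots. Moreover, $M(G_i)\geq\mu$ for $i=1,2$.
\end{lemma}

\begin{proof}
Choose an edge $uz$ with $f(u)>0\geq f(z)$. If $f(z)<0$, put
\[
v=z,\qquad\ell=1,\qquad t=-f(v)/f(u),\qquad\gamma_1=\mu+t,\qquad\gamma_2=\mu+1/t.
\]
If $f(z)=0$, then by \eqref{eq:eig} the vertex $z$ has a neighbor $v$ with $f(v)<0$, and we put $\ell=2$ and $\gamma_1=\gamma_2=\mu$. The minimality of $\lambda$ enters through the following statement.

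\begin{itemize}
\item[$(*)$] Let $H_1,H_2$ be rooted graphs, and let $g_i$ be a function on $H_i$ equal to $1$ at the root. If
\[
|H_1|+|H_2|+\ell-1\leq n,\qquad Q_{H_1}(g_1)\geq\gamma_1,\qquad Q_{H_2}(g_2)\geq\gamma_2,
\]
then all three inequalities are equalities.
\end{itemize}

To prove $(*)$, we may assume $g_i\geq0$. Attaching a leaf with value $1$ to the root of $H_1$ increases $Q_{H_1}(g_1)$ by $2\lambda>0$, so it suffices to treat the case $|H_1|+|H_2|+\ell-1=n$. Join the roots by a path of length $\ell$ to form a connected graph $G'$ on $n$ vertices. Let $g$ equal $\xi g_1$ on $H_1$, $-\eta g_2$ on $H_2$, and $0$ at the middle vertex if there is one. Choose $\xi,\eta>0$ so that $\sum_xg(x)d_{G'}(x)=0$. Since $\lambda_1(G')\geq\lambda$,
\[
0\geq Q_{G'}(g)\geq\xi^2\big(Q_{H_1}(g_1)-\gamma_1\big)+\eta^2\big(Q_{H_2}(g_2)-\gamma_2\big).
\]
Here the second inequality is an identity when $\ell=2$, and follows from $2\xi\eta\leq t\xi^2+\eta^2/t$ when $\ell=1$. This proves $(*)$.

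Let $G_1$ be the component containing $u$ of the subgraph induced by $\{f>0\}$, rooted at $u$. Define $G_2$ in the same way from $\{f<0\}$ and $v$. By \eqref{eq:Q} and \eqref{eq:eig},
\[
Q_{G_i}(f)=\sum_{x\in G_i}\ \sum_{y\notin G_i:\,y\sim x}\big(\mu f(x)^2-f(x)f(y)\big).
\]
Every term is positive, since $f(x)f(y)\leq0$. The edge of our path from $u$ to $v$ that leaves $G_i$ contributes $\gamma_1f(u)^2$ when $i=1$, and $\gamma_2f(v)^2$ when $i=2$. Thus $(*)$ applies to $G_1,G_2$ with the functions $f/f(u)$ and $f/f(v)$. It shows that no other edge leaves $G_1$ or $G_2$, and that $G$ has no vertices outside $G_1$, $G_2$, and the path.

Finally, keeping $G_2$ and its function fixed in $(*)$, we see that $M(H)\leq\gamma_1\leq M(G_1)$ for every rooted graph $H$ with $|H|=|G_1|$. So $G_1$ is optimal and $M(G_1)=\gamma_1\geq\mu$. The same argument applies to $G_2$.
\end{proof}

Since $M(K_1)=0$, each $G_i$ has at least two vertices, and so is a kite by Theorem \ref{thm:kite}. Let their cliques be $K_a$ and $K_b$, respectively, where we may assume $a\geq b\geq2$. Then $G$ consists of these cliques and a path $x_0,x_1,\dots,x_L$, with $x_0\in K_a$, $x_L\in K_b$, and $L=n+1-a-b\geq1$. By Lemma \ref{lem:examples}(ii), shortening the path of an optimal kite leaves it optimal. In particular, $K_a$ and $K_b$ are optimal, and $(a-1)\lambda<1$. It remains to find $a$ and $b$.

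\begin{claim}\label{cl:b}
We have $b\geq n/3$.
\end{claim}

\begin{proof}
Suppose $n\geq3b+1$. By Claim \ref{cl:upper}, we have $b\lambda<1$ and $h_b<b\lambda(b^2+b+1)\leq2$. Lemma \ref{lem:h}(i) then gives
\begin{equation}\label{eq:grow}
(\mu+\kappa_b)(\mu-\kappa_{b-1})>1.
\end{equation}
Hence $M(K_b)=\kappa_{b-1}<\mu\leq M(G_2)$. So the path of the kite $G_2$ has positive length, and $K_b^+$ is optimal. But Lemma \ref{lem:examples} and \eqref{eq:grow} now give $M(K_b^+)<\kappa_b=M(K_{b+1})$, a contradiction.
\end{proof}

For the opposite bound we follow the phase (or Pr\"ufer angle) of $f$ along the path. Define $\theta,\phi_1,\dots,\phi_{a-1}\in(0,\pi/2)$ by
\[
\mu=\cos\theta,\qquad\kappa_j=\sin\theta\tan\phi_j.
\]
By \eqref{eq:clique}, the eigenvalue equation at $x_0$ reads $f(x_1)=(\mu-\kappa_{a-1})f(x_0)$. At an internal vertex of the path it reads $f(x_{i+1})=2\mu f(x_i)-f(x_{i-1})$. Solving this recurrence from each end, we find nonzero constants $C,C'$ with
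\[
f(x_i)=C\cos(\phi_{a-1}+i\theta)=C'\cos(\phi_{b-1}+(L-i)\theta)\qquad(0\leq i\leq L).
\]
Eliminating $C$ and $C'$ from the cases $i=0,1$ gives $\sin\theta\,\sin(\phi_{a-1}+\phi_{b-1}+L\theta)=0$. Therefore
\begin{equation}\label{eq:phase}
\phi_{a-1}+\phi_{b-1}+L\theta\geq\pi.
\end{equation}

\begin{claim}\label{cl:a}
We have $a<n/3+1$.
\end{claim}

\begin{proof}
Put $p=a-1$ and $q=p-1$, and suppose $n\leq3p$. Then $p\geq2$. Since $K_{p+1}$ is optimal, $M(K_p^+)\leq\kappa_p$, and so $h_p\leq2$ by Lemmas \ref{lem:examples} and \ref{lem:h}(i). For $2\leq j\leq p$ we then have $h_j\leq2$, and Lemma \ref{lem:h}(i) gives
\[
0\leq(\mu+\kappa_j)(\mu-\kappa_{j-1})-1=\frac{\sin\theta\,\sin(\phi_j-\phi_{j-1}-\theta)}{\cos\phi_j\cos\phi_{j-1}}.
\]
As $\phi_j-\phi_{j-1}-\theta>-\pi$, this forces $\phi_j\geq\phi_{j-1}+\theta$. Thus $\phi_{b-1}\leq\phi_p-(a-b)\theta$. Since $L-a+b=n-1-2p\leq q$, inequality \eqref{eq:phase} yields
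\begin{equation}\label{eq:half}
\phi_p+\frac{q\theta}2\geq\frac\pi2.
\end{equation}

On the other hand, $q\kappa_p+q^2\lambda<2$ by Lemma \ref{lem:h}(ii). In particular,
\[
q\theta\leq\pi q\sin(\theta/2)=\pi\sqrt{q^2\lambda/2}<\pi.
\]
The inequality $|\sin qt|\leq q|\sin t|$ gives both $\sin q\theta\leq q\sin\theta$ and $1-\cos q\theta\leq q^2\lambda$. Hence
\[
\tan\phi_p\,\tan\frac{q\theta}2=\frac{\kappa_p}{\sin\theta}\cdot\frac{\sin q\theta}{1+\cos q\theta}\leq\frac{q\kappa_p}{2-q^2\lambda}<1.
\]
Both angles are acute, so this contradicts \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Claims \ref{cl:b} and \ref{cl:a}, we have $n/3\leq b\leq a<n/3+1$. So $a=b=r$, and every graph attaining $\alpha(n)$ is isomorphic to $DK(r,n-2r)$.
\end{proof}

We now derive the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:value}]
For $0<\vartheta\leq\theta$, let $\phi(\vartheta)$ be the angle $\phi_p$ computed with $1-\cos\vartheta$ in place of $\lambda$, so that
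\[
\tan\phi(\vartheta)=\frac{p(1+p\cos\vartheta)}{1-p(1-\cos\vartheta)}\tan\frac\vartheta2.
\]
The function $\Phi(\vartheta)=2\phi(\vartheta)+L\vartheta$ is continuous and tends to $0$ as $\vartheta\to0$. By \eqref{eq:phase}, $\Phi(\theta)\geq\pi$. Whenever $\Phi(\vartheta)=\pi$, the function $x_i\mapsto\cos(\phi(\vartheta)+i\vartheta)$ is odd under reflection of the path. It extends by \eqref{eq:clique} to a harmonic eigenfunction of $G$ with eigenvalue $1-\cos\vartheta$. Since $\lambda$ is the least positive eigenvalue, we conclude that $\Phi<\pi$ on $(0,\theta)$ and $\Phi(\theta)=\pi$. Thus $\theta$ is the least positive solution of $\tan\phi(\vartheta)\tan(L\vartheta/2)=1$, which is \eqref{eq:exact}.

Write this equation as $\frac L2\kappa_p=\frac L2\sin\theta\cot\frac{L\theta}2$. We have $\lambda=\Theta(n^{-3})$ and $\theta^2=2\lambda+O(\lambda^2)$, while $p$ and $L$ are $n/3+O(1)$. Using \eqref{eq:kappa} and $z\cot z=1-z^2/3-z^4/45+O(z^6)$, we obtain
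\[
\frac L2\big(p(p+1)\lambda+p^3\lambda^2\big)=1-\frac{L^2\lambda}6-\frac{L^4\lambda^2}{180}+O(n^{-3}).
\]
Dividing by $\lambda$ gives
\[
\beta(n)=\frac{Lp(p+1)}2+\frac{L^2}6+\lambda\Big(\frac{Lp^3}2+\frac{L^4}{180}\Big)+O(1).
\]
It follows that $\lambda=54n^{-3}+O(n^{-4})$, so the third term is $91n/270+O(1)$. Now substitute $p+1=(n+\epsilon)/3$ and $L=(n+3-2\epsilon)/3$, where $\epsilon=0,2,1$ for $n\equiv0,1,2\pmod3$. This gives the stated expansion, with $c_n=\frac{76}5+5\epsilon-3\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FK}]
Identify the roots of two copies of $H$ to form a graph $G'$ on $2m-1$ vertices. Placing a minimizer for $\nu(H)$ on one copy and its negative on the other shows that $\nu(H)\geq\lambda_1(G')\geq\alpha(2m-1)$. If equality holds, then $G'$ is the double kite with cliques of order $\lceil(2m-1)/3\rceil=\lfloor(2m+1)/3\rfloor$. The root separates $G'$ into two parts of equal size, so it is the central vertex, and $H$ is the stated kite. Conversely, the odd eigenfunction constructed in the previous proof vanishes at the central vertex. Its restriction to one half shows that this kite attains equality.
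\end{proof}

\section{Proof of Theorem \ref{thm:higher}}\label{sec:higher}

Let $G$ be any connected graph on $n$ vertices. We reduce both bounds to statements about a tree. Call a vertex {\it heavy} if its degree is at least $\sqrt n$, and call an edge {\it heavy} if it has a heavy endpoint. The {\it clusters} are the components of the spanning subgraph formed by the heavy edges, including single vertices. Since $G$ is connected, we can choose non-heavy edges that form a tree $\mathcal T$ on the set of clusters.

\begin{lemma}\label{lem:clusters}
\leavevmode
\begin{enumerate}
\item[(i)] Any two vertices are joined by a path consisting of the edges of $\mathcal T$ between their clusters and at most $4\sqrt n$ heavy edges.
\item[(ii)] If $S$ is a union of $c$ clusters, then $\vol(S):=\sum_{x\in S}d(x)\leq(|S|-c)^2+2n^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a cluster of diameter $D$, with distances measured along heavy edges, and let $y_0,\dots,y_D$ be a geodesic in $C$. For each integer $0\leq i<D/4$, choose a heavy endpoint of $y_{4i}y_{4i+1}$. The chosen vertices are at mutual distance at least $3$ in $C$, and all edges at them are heavy. So their neighborhoods in $G$ are disjoint subsets of $C$, which gives $D\leq4|C|/\sqrt n$. The diameters of all the clusters therefore sum to at most $4\sqrt n$, proving (i).

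Each vertex lies on fewer than $\sqrt n$ non-heavy edges. Summing over the clusters in $S$, we get
\[
\vol(S)\leq\sum_C|C|(|C|-1)+n^{3/2}\leq\Big(\sum_C(|C|-1)\Big)^2+n+n^{3/2},
\]
which implies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
To bound $\lambda_k$, we cut the tree into small pieces, as Friedlander \cite{Friedlander} does for metric graphs. Root $\mathcal T$. While more than $n/(k+1)$ vertices of $G$ remain, mark a deepest cluster whose remaining subtree contains more than $n/(k+1)$ vertices of $G$, and remove that subtree. At least one and at most $k$ clusters are marked. Deleting only the marked clusters from $\mathcal T$ leaves components whose vertex sets $S_1,S_2,\dots$ in $G$ satisfy $|S_j|\leq n/(k+1)$. If $S_j$ consists of $c_j$ clusters, then Lemma \ref{lem:clusters}(ii) and the AM--GM inequality give
\[
c_j\vol(S_j)\leq B:=\frac{4n^3}{27(k+1)^3}+2n^{5/2}.
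\]

Choose one vertex in each marked cluster. The span of the harmonic eigenfunctions for $\lambda_0,\dots,\lambda_k$ contains a nonzero $f$ vanishing at these vertices, and $\E(f)\leq\lambda_k\|f\|^2$. Let $F_j$ consist of the $c_j-1$ edges of $\mathcal T$ within $S_j$ and one edge of $\mathcal T$ from $S_j$ to a marked cluster. Let $E_j$ be the contribution of $F_j$ to $\E(f)$, and let $E_0$ be that of the heavy edges. These edge sets are pairwise disjoint. By Lemma \ref{lem:clusters}(i) and Cauchy--Schwarz,
\[
|f(x)|\leq(c_jE_j)^{1/2}+(4\sqrt n\,E_0)^{1/2}\qquad(x\in S_j).
\]
On a marked cluster, the second term alone bounds $|f|$. Since $\vol(G)\leq n^2$, the triangle inequality and Cauchy--Schwarz give
\[
\|f\|\leq\Big(B\sum_{j\geq1}E_j\Big)^{1/2}+\big(4n^{5/2}E_0\big)^{1/2}\leq\big(B+4n^{5/2}\big)^{1/2}\E(f)^{1/2}.
\]
Hence $1/\lambda_k\leq B+4n^{5/2}$, which is the first bound.

For the second, we use the identity of Chen and Zhang \cite{CZ},
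\[
\sum_{i=1}^{n-1}\frac1{\lambda_i}=\frac1{\vol(G)}\sum_{\{x,y\}}d(x)d(y)R(x,y).
\]
The sum on the right is over unordered pairs, and $R(x,y)$ is the effective resistance, which is at most the distance from $x$ to $y$. Each edge $e$ of $\mathcal T$ splits the vertices of $G$ into two sets, say of volumes $V_e$ and $V_e'$. By Lemma \ref{lem:clusters}(i),
\[
\sum_{i=1}^{n-1}\frac1{\lambda_i}\leq2n^{5/2}+\sum_{e\in\mathcal T}\frac{V_eV_e'}{V_e+V_e'}.
\]
Let $\mathcal T$ have $t$ edges. By Lemma \ref{lem:clusters}(ii), we have $V_e\leq\xi^2+2n^{3/2}$ and $V_e'\leq\eta^2+2n^{3/2}$ for some $\xi,\eta\geq0$ with $\xi+\eta=n-t-1$. The function $VV'/(V+V')$, taken to be $0$ at the origin, is nondecreasing and $1$-Lipschitz in each variable, and it is at most $\frac12\sqrt{VV'}$. So each term of the last sum is at most
\[
\tfrac12\xi\eta+4n^{3/2}\leq\tfrac18(n-t)^2+4n^{3/2}.
\]
Since $t(n-t)^2/8\leq n^3/54$, the second bound follows. Its constant is sharp by Theorem \ref{thm:ACTT}.

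To see that the first constant is sharp, fix $k$, and put $m=\lfloor(n-1)/(k+1)\rfloor$ and $a=\lfloor2m/3\rfloor$. Take $k+1$ kites of order $m$ with cliques $K_a$, join their roots to a new central vertex, and attach any remaining vertices to the center as leaves. For each kite, consider the function that is $1$ on its clique, decreases linearly to $0$ at the center, and vanishes elsewhere. These $k+1$ functions have disjoint supports with no edges between them. The Courant--Fischer theorem therefore gives
\[
\frac1{\lambda_k}\geq(m-a+1)\,a(a-1)=(1+o(1))\frac{4n^3}{27(k+1)^3}.\qedhere
\]
\end{proof}

\section{Problems and remarks}\label{sec:conc}

Theorem \ref{thm:main} settles the extremal problem for $\lambda_1$ at every order, whereas Theorem \ref{thm:higher} is sharp only to leading order. This suggests the following problems.

\begin{itemize}
\item Determine the graphs that maximize Kemeny's constant for every $n$. This quantity depends on all the eigenvalues, so the splitting in Lemma \ref{lem:split} is not available.

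\item For $k\geq2$, determine the graphs that minimize $\lambda_k$. When $n$ is large and $k+1$ divides $n-1$, a natural candidate consists of $k+1$ equal kites joined at a central vertex.

\item Find the analogue of Theorem \ref{thm:main} for bipartite graphs. Step 1 of Lemma \ref{lem:complete} would need a different competitor in place of the complete graph.
\end{itemize}

\end{document}
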